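\documentclass{amsart}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amssymb,mathtools,booktabs}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{litnote}[equation]{Literature Note}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathrm U}
\newcommand{\cA}{\mathcal A}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{Weak topological phases under both disorder and interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

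\begin{document}

\begin{abstract}
We study whether weak topological phases of interacting lattice systems persist under short-range correlated disorder that preserves translation symmetry on average. They are widely expected to. We prove that a large class of them does not: in every dimension and for every compact symmetry group, a stack of codimension at least two of an invertible phase of finite order is connected to the vacuum by a uniformly gapped path of random Hamiltonians whose couplings are stationary and exactly independent beyond a finite distance. We also prove that indices of codimension one and integer fillings do survive. In dimensions at most three this decides the fate of every weak index in the tenfold way. For example, the three-dimensional weak phases of class BDI survive disorder alone, and survive interactions alone modulo eight, but are all trivial in the presence of both. Our techniques are obstruction theory on a space of periodic preparations, and finitely dependent colorings.
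\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

A weak topological phase is a stack of lower-dimensional phases, kept from unwinding by lattice translation symmetry. Antol\'in Camarena, Debray, Krulewski, Pacheco-Tallaj, Sheinbaum and Stehouwer \cite{ADKPSS} used the Freed--Hopkins ansatz \cite{FH} to predict which weak phases are stable under interactions. Writing $E_m$ for the group of interacting strong phases in dimension $m$, their group of weak phases in dimension $d$ is
\begin{equation}\label{binomial}
 \bigoplus_{k=0}^d E_{d-k}^{\oplus\binom dk}.
\end{equation}
We call $k$ the \emph{codimension} of a summand.

Their motivating question is whether weak phases persist under the two perturbations present in any material, interactions and disorder. Disorder breaks translation symmetry in each sample and restores it only in distribution. Since the work of Ringel--Kraus--Stern \cite{RKS}, this has been expected to be enough. The expectation was developed for free fermions by Fulga--van Heck--Edge--Akhmerov \cite{FHEA}, and for interacting systems by Kimchi--Nahum--Senthil \cite{KNS} and Ma--Wang \cite{MW}; see \cite{ZC} for a recent review. The usual hypothesis is that the disorder is short-range correlated. The integer weak invariants of free fermions are known to survive disorder \cite{PSB}, and Kubota \cite{Kub} has rigorous results on clean interacting systems. For interactions and disorder together, the arguments we know of are physical ones.

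We take short-range correlation in a very strong sense: couplings in regions more than a fixed distance apart must be exactly independent. Our results are as follows.
\begin{itemize}
\item In every dimension and for every compact symmetry group, such disorder trivializes \emph{every} stack of codimension at least two whose layer has finite order (Theorem~\ref{main}). These stacks also have statistically symmetric surfaces with a unique gapped ground state (Corollary~\ref{surface}).
\item In every dimension, the strong index and the indices of codimension one survive (Theorem~\ref{survive}). So does an integer filling (Lemma~\ref{filling}). Every nontrivial stack survives if the couplings are local functions of independent variables (Proposition~\ref{iid}).
\item For $d\le3$ these results give a necessary and sufficient condition (Corollary~\ref{iff}): what is lost from \eqref{binomial} is precisely the torsion in codimension at least two. This includes the weak phases of class BDI and the interaction-enabled weak phases of class CI, two of the three examples featured in the introduction of \cite{ADKPSS}.
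\end{itemize}
Thus no hypothesis on the decay of correlations of the disorder can justify the expected stability. The conclusion depends on the finer distinction between finitely dependent disorder and disorder generated locally from independent variables.

The first result is the main one, and its proof needs no model of the layer. If $n$ copies of the layer are trivial, the stack can be prepared from the vacuum by grouping layers in rows, or by grouping them in columns. Each choice breaks one translation. We show that the two choices are homotopic. It follows that a finite extension of the broken translation group has a homotopy fixed point, up to any given dimension, on the space of periodic preparations. A finitely dependent coloring then turns this into a preparation that varies slowly and randomly in space.

We should say what we do not prove. We neither assume nor prove the Freed--Hopkins ansatz, and we do not compute the strong groups $E_m$ on the lattice. For $d\ge4$ we expect, but do not prove, that layers of infinite order survive in every codimension. Finally, the disorder we construct is strong and obeys local constraints; we make no claim that it is typical of materials.

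Class BDI will serve as our running example.

\subsection*{Outline}
In \S\ref{setup} we define clean and disordered phases on the lattice. In \S\ref{kill} we prove the trivialization theorem, and in \S\ref{keep} we identify indices that survive. In \S\ref{tenfold} we apply both to the ten Altland--Zirnbauer classes and compare with the literature. Appendix~\ref{app} proves the form of gap stability that we use.

\section{Classifying disordered invertible phases}\label{setup}

In this section we fix the lattice framework, describe weak phases as stacks, and say what it means for disorder to trivialize one.

\subsection{Lattice systems and evolutions}

Let $G$ be a compact Lie group with a homomorphism to $\Z_2$ marking the antiunitary elements, and with a central unitary element $(-1)^F$ squaring to $1$. A \emph{system} on $\Z^d$ is given by a finite-dimensional unitary/antiunitary representation $\mathfrak h$ of $G$, graded by $(-1)^F$, together with an invariant unit vector. Such a vector can always be supplied by adjoining a trivial summand.

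Let $\cA$ be the graded tensor product of copies of $\End(\mathfrak h)$ over $\Z^d$, with translations $\tau_a$. The \emph{vacuum} $\Omega$ is the product state of the invariant vectors, and $n_x$ is the projection onto the orthogonal complement of the invariant vector at $x$. We always allow \emph{adding ancillas}, that is, tensoring with another system in its vacuum. Distances are $\ell^\infty$ distances.

For $a\in\cA$ put
\[
 \|a\|_{k,x}=\|a\|+\sup_{r\ge0}\,(1+r)^k\operatorname{dist}(a,\cA_{B_r(x)}).
\]
We consider families $b=(b_x)_{x\in\Z^d}$ of $G$-invariant elements for which every norm $\|b\|_k=\sup_x\|b_x\|_{k,x}$ is finite. They form a Fr\'echet space, and each defines a derivation $\ad_b=\sum_x[b_x,-]$. A family is a \emph{Hamiltonian} if its terms are self-adjoint and a \emph{generator} if they are skew-adjoint. We write $N=(n_x)$.

A piecewise continuous path of generators $K(t)$, $0\le t\le1$, defines an \emph{evolution} by $\dot\gamma_t=\ad_{K(t)}\circ\gamma_t$ and $\gamma_0=\mathrm{id}$. It acts on states by $\gamma_t\psi=\psi\circ\gamma_t^{-1}$, and we abbreviate $\gamma_1$ to $\gamma$. If $\gamma'$ is generated by $K'$, then
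\begin{equation}\label{duhamel}
 \gamma_t^{-1}\gamma'_t\quad\text{is generated by}\quad\gamma_t^{-1}\bigl(K'(t)-K(t)\bigr).
\end{equation}

A state $\psi$ is a ground state of $H$ \emph{with gap $g$} if $\psi(a^*\ad_H(a))\ge g\,(\psi(a^*a)-|\psi(a)|^2)$ for all local $a$. A \emph{gapped path} from $\psi_0$ to $\psi_1$ is a piecewise $C^1$ path of Hamiltonians $H(t)$ with ground states $\psi_t$ having a common gap $g>0$, where $\psi_t=\beta_t\psi_0$ for some evolution $\beta$. The last condition is the usual differentiability requirement on the ground states.

We use three standard consequences of Lieb--Robinson bounds. See \cite{MO,KS} for spin systems and \cite{BTW,TW} for fermions.
\begin{enumerate}
\item[(F1)] Evolutions exist. For each $j,k$ there is $k'$ such that $\|\gamma_t(a)\|_{k,x}\le C\|a\|_{k',x}$, uniformly for bounded sets of generators, and $\|[a,b]\|_{k,x}\le C(1+|x-y|)^{-j}\|a\|_{k',y}\|b\|_{k',x}$ for even $a$.
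\item[(F2)] If $w$ is bounded and decays faster than any power, the map $a\mapsto\int w(u)e^{iu\,\ad_H}(a)\,du$ obeys the first bound of (F1), uniformly for bounded sets of $H$. Changing $H$ at distance at least $\rho$ from $x$ changes the result by $O(\rho^{-\infty})$ in each norm $\|\cdot\|_{k,x}$.
\item[(F3)] The \emph{spectral flow} of a gapped path carries $\psi_0$ to $\psi_t$. This is the evolution with $K_x(t)=i\int W_g(u)e^{iu\,\ad_{H(t)}}(\dot H_x(t))\,du$, for a fixed real, odd, rapidly decaying function $W_g$.
\end{enumerate}
These estimates are uniform in finite volumes as well.

\subsection{Weak phases as stacks}

A state $\varphi$ is \emph{trivial} if $\varphi=\gamma\Omega$ for some evolution, and \emph{invertible} if $\varphi\otimes\varphi'$ is trivial for some $\varphi'$. A translation-invariant state $\varphi$ has \emph{finite order} if $\varphi^{\otimes n}=\gamma\Omega$ for some $n\ge1$ and some evolution with translation-invariant generators.

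For $I\subseteq\{1,\dots,d\}$ and a state $\varphi$ on $\Z^{I^c}$, the \emph{stack} $\St_I(\varphi)$ is the state on $\Z^d$ with one copy of $\varphi$ over each point of $\Z^I$. Its codimension is $|I|$. The summands of \eqref{binomial} are stacks, and by the binomial formula in $K$-theory so are those of the free classification \cite[\S2]{ADKPSS}. Accordingly, a \emph{weak state} is a state
\begin{equation}\label{weakstate}
 \Psi=\bigotimes_{I\subseteq\{1,\dots,d\}}\St_I(\varphi_I)
\end{equation}
with each $\varphi_I$ translation-invariant and invertible.

A zero-dimensional layer is an invariant line, and it is classified by its \emph{charge} in $H^1(G;\U(1))$. Here antiunitary elements act on $\U(1)$ by conjugation. Indeed, two lines of equal charge contain unit vectors that transform identically and have real inner product, and the rotation in their real span has a $G$-invariant generator.

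\begin{example}\label{BDI}
In class BDI, let each site of $\Z$ carry Majorana operators $a_x,b_x$, with time reversal fixing $a_x$ and negating $b_x$. The Kitaev chain $\kappa$ is the state in which $ib_xa_{x+1}=1$ for all $x$. The state $\St_{\{1,2\}}(\kappa)$ on $\Z^3$ is an array of parallel wires. It generates one summand of the free group $\Z^3$, and one summand of the group $\Z_8^3$ found in \cite{ADKPSS}.
\end{example}

More generally, call a chain \emph{dimerized} if its site algebra is a graded tensor product $L\otimes R$ of $G$-invariant graded-simple subalgebras, and its state is a product of copies of an invariant pure state on $R_x\otimes L_{x+1}$. The generators of $E_1$ in the tenfold way are all of this kind: they are the Kitaev, Su--Schrieffer--Heeger and Haldane chains and their time-reversal doubles. The following is a translation-invariant form of a familiar fact \cite{FK}.

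\begin{lemma}\label{dimer}
A dimerized chain has finite order if $G$ acts on it through a quotient whose group of charges is finite.
\end{lemma}
\begin{proof}
Replace $G$ by that quotient. After taking two copies, $L=\End(V)$ for a graded space $V$, and each $g\in G$ preserves the grading operator up to sign. After taking two copies again, each $g$ is implemented on $V$ by an even operator. With $q=\dim V$, the ungraded exterior power $\Lambda^qV\subseteq V^{\otimes q}$ then gives an invariant pure state on $L^{\otimes q}$. The same applies to $R$.

For a suitable power of the chain, each bond algebra therefore has two invariant pure states: the given one, and a product across the bond. Add to each bond an ancilla $\C\oplus\C_\lambda$ that absorbs the difference of their charges, and rotate one state to the other. These rotations commute and are translates of one another. The result is a translation-invariant product state, and its charge per site has finite order.
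\end{proof}

\subsection{What changes with disorder?}

Consider a random gapped path $H=(H_x(t))$ whose endpoint states, gap, norm bounds and break points are nonrandom. It is \emph{stationary} if $(\tau_aH_{x-a})_x$ has the law of $(H_x)_x$ for every $a\in\Z^d$. It is \emph{finitely dependent} if there is $\ell$ such that $(H_x)_{x\in S}$ and $(H_x)_{x\in S'}$ are independent whenever $\operatorname{dist}(S,S')>\ell$.

\begin{definition}\label{def}
A translation-invariant state $\Psi$ is \emph{disorder-trivial} if, after adding ancillas, there is a stationary, finitely dependent random gapped path from $\Omega$ to $\Psi$.
\end{definition}

The symmetry $G$ is exact in every sample, and there are no rare regions with a small gap. The path can be made to end at any clean Hamiltonian having $\Psi$ as a gapped ground state. This is because the gap condition for a fixed state is convex in $H$, so we may append a linear interpolation. Tensor products of disorder-trivial states are disorder-trivial.

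\section{Trivializing weak phases of codimension at least two}\label{kill}

The goal of this section is Theorem~\ref{main}. We first study how translations act on periodic preparations of a stack (\S\ref{prep}). We then build an equivariant family of preparations (\S\ref{ext}) and sample it with a slowly varying random parameter (\S\ref{slow}).

\subsection{The space of periodic preparations}\label{prep}

Let $\Psi$ be translation-invariant, let $\Lambda\subseteq\Z^d$ have finite index, and put $A=\Z^d/\Lambda$. Consider the continuous paths $K$ of $\Lambda$-invariant generators with $K(0)=K(1)=0$ and $\gamma^K\Omega=\Psi$, with the topology of uniform convergence. Let $X$ be the union of these spaces over the systems $\mathfrak h_0=\mathfrak h$ and $\mathfrak h_{m+1}=\mathfrak h_m\otimes\mathfrak h_m\otimes\C^2$, with the colimit topology. Here $\C^2$ is even, and $G$ fixes its standard basis. Any compact subset of $X$ lies in a finite stage.

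Define $P$ in the same way with $\Omega$ in place of $\Psi$. The group $A$ acts on $X$ and $P$ by translation.

Write $K*K'$ for $K$ followed by $K'$, each at double speed, and put $\bar K(t)=-K(1-t)$. The usual reparametrizations make $P$ a homotopy associative $H$-space. The paths $sK*s\bar K$ all generate the identity at time $1$, so $\pi_0P$ is a group. For the same reason, for each $K_0\in X$ the map
\begin{equation}\label{torsor}
 P\longrightarrow X,\qquad J\longmapsto J*K_0
\end{equation}
is a homotopy equivalence, with inverse $K\mapsto K*\bar K_0$. Hence $\pi_0P$ acts simply transitively on $\pi_0X$, and every component of $X$ has abelian fundamental group.

\begin{lemma}\label{swap}
Let $\sigma$ be a translation, or a $\Lambda$-periodic product of disjoint swaps of identical tensor factors. Then $\sigma$, restricted to any finite stage of $P$, is homotopic to the inclusion into $P$. Moreover, $\pi_0P$ is abelian.
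\end{lemma}
\begin{proof}
A graded swap is an even, $G$-invariant unitary $1-2\Pi$, where the projection $\Pi$ annihilates the vacuum. Add a qubit $\C^2$ and let $j$ be its real rotation by a right angle. The unitaries $\exp(\pi s\,\Pi\otimes j)$ are $G$-invariant, fix the vacuum, and join $1$ to the swap. A unit translation of the system is effected by two layers of swaps with a copy of the system.

In either case we obtain a path $S_s$ of periodic finite-depth circuits fixing $\Omega$, and $J\mapsto S_s(J)$ is a homotopy in $P$. At $s=1$ it differs from $\sigma J$ only in the sites to which the terms are attached. A linear homotopy corrects this without changing the evolution.

Given $J,J'\in P$, we may therefore move $J'$ to a copy of the system. The two paths then act on different tensor factors, and their time intervals can be slid past each other.
\end{proof}

\begin{proposition}\label{component}
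Let $\Psi=\St_I(\varphi)$, where $|I|\ge2$ and $\varphi$ has finite order. For a suitable $\Lambda$, there is a path component $X_0\subseteq X$ such that
\begin{enumerate}
\item each unit translation $\tau_{e_i}$ has a fixed point in $X_0$, and
\item $\pi_1X_0$ is abelian and $A$ acts trivially on it.
\end{enumerate}
\end{proposition}
\begin{proof}
Absorbing the other stacking directions into the layer, we may assume $I=\{1,2\}$. Choose a translation-invariant preparation of $\varphi^{\otimes n}$, with $4\mid n$. Include its ancillas in $\varphi$, and reparametrize time so that its generator is continuous and vanishes at both ends. Let $\Lambda=n\Z\times n\Z\times\Z^{d-2}$.

Divide the layers into $n\times n$ blocks. Let $K^{\mathrm r}\in X$ apply the chosen preparation to each row of each block, and let $K^{\mathrm c}\in X$ apply it to each column. Then $K^{\mathrm r}$ is fixed by $\tau_{e_i}$ for $i\ne1$, and $K^{\mathrm c}$ is fixed by $\tau_{e_i}$ for $i\ne2$.

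The symmetric group $\Sigma_{n^2}$ acts on $X$ and $P$ by permuting the layers of all blocks at once. By Lemma~\ref{swap} it acts trivially on $\pi_0P$. Its action on $\pi_0X$ therefore commutes with the simply transitive action of the abelian group $\pi_0P$, and so is given by a homomorphism $\Sigma_{n^2}\to\pi_0P$. Even permutations thus preserve every component. Transposing the block carries $K^{\mathrm r}$ to $K^{\mathrm c}$, and it consists of $n(n-1)/2$ swaps, an even number. This proves (1).

For (2), choose $K_0\in X_0$ fixed by $\tau_{e_i}$. The equivalence \eqref{torsor} then commutes with $\tau_{e_i}$, which acts trivially on $H_1(P)$ by Lemma~\ref{swap}. So it acts trivially on $H_1(X_0)=\pi_1X_0$.
\end{proof}

\subsection{Killing obstructions by finite extensions}\label{ext}

We know nothing about the higher homotopy groups of $X_0$. The next lemma lets us proceed anyway. Trivializing cohomology classes by a finite extension is the idea behind the gapped boundaries of Wang--Wen--Witten \cite{WWW} and Tachikawa \cite{Tac}; we need it for arbitrary coefficients.

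\begin{lemma}\label{inflate}
Let $\Gamma$ be a finite group. There is a surjection $\Gamma'\to\Gamma$ of finite groups such that inflation $H^j(\Gamma;M)\to H^j(\Gamma';M)$ vanishes for every $j\ge3$ and every $\Gamma$-module $M$.
\end{lemma}
\begin{proof}
Write $\Gamma=F/R$ with $F$ free of finite rank $r$. The relation module $Q=R/[R,R]$ is free abelian of finite rank, and there is an exact sequence
\[
 0\to Q\to(\Z\Gamma)^r\to\Z\Gamma\to\Z\to0.
\]
Up to sign, it represents the class $\epsilon\in H^2(\Gamma;Q)$ of the extension $F/[R,R]$. By dimension shifting, every class in $H^j(\Gamma;M)$ has the form $u\smile\epsilon$ with $u\in H^{j-2}(\Gamma;\Hom(Q,M))$. This is the reduction theorem of \cite{EM}. Since $j-2\ge1$, the order $e=|\Gamma|$ annihilates $u$.

Let $\Gamma'=F/[R,R]R^e$. This is a finite extension of $\Gamma$ with class $\epsilon\bmod e$, and an extension splits when pulled back to itself. So on $\Gamma'$ we have $\epsilon=e\epsilon'$ for some $\epsilon'$, and $u\smile\epsilon=(eu)\smile\epsilon'=0$.
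\end{proof}

Let $E\Gamma$ be the contractible free $\Gamma$-complex with one $k$-simplex for each tuple $(g_0,\dots,g_k)\in\Gamma^{k+1}$. Its $D$-skeleton $E\Gamma^{(D)}$ is compact.

\begin{proposition}\label{equivariant}
Let $X_0$ satisfy (1) and (2) of Proposition~\ref{component}. For every $D\ge2$ there are a finite group $\Gamma$, a surjection $\Gamma\to A$, and a continuous $\Gamma$-equivariant map $E\Gamma^{(D)}\to X_0$.
\end{proposition}
\begin{proof}
Replace $X_0$ by the realization of its singular complex, and let $Z=X_0\times_AEA$. By (2), the extension
\[
 1\to\pi_1X_0\to\pi_1Z\to A\to1
\]
is central. A fixed point of $\tau_{e_i}$ splits this extension over the cyclic subgroup generated by $e_i$. So each $e_i$ has a lift $t_i\in\pi_1Z$ of finite order. The subgroup $\Gamma$ generated by the $t_i$ is nilpotent and generated by finitely many torsion elements, so it is finite. Its inclusion is induced by a map $B\Gamma^{(2)}\to Z$.

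Suppose we have a finite group $\Gamma$ and a map $B\Gamma^{(k)}\to Z$, with $k\ge2$, that induces a surjection $\Gamma\to A$. The obstruction to extending it over the next skeleton, after changing it on $k$-cells, lies in $H^{k+1}(\Gamma;\pi_kZ)$. By Lemma~\ref{inflate}, this obstruction vanishes after precomposing with $B\Gamma'^{(k)}\to B\Gamma^{(k)}$.

After finitely many steps we obtain a finite $\Gamma$ and a map $B\Gamma^{(D)}\to Z$. Lifting it to covering spaces gives an equivariant map $E\Gamma^{(D)}\to X_0\times EA\to X_0$.
\end{proof}

\subsection{Slowly varying random parameters}\label{slow}

Our probabilistic input is the theorem of Holroyd--Liggett \cite[Theorem 1]{HL} that $\Z$ has a stationary $1$-dependent proper $4$-coloring. Passing from colorings to nets is standard. For other constructions of finitely dependent processes, and cohomological obstructions to them, see Chandgotia--Thorat \cite{CT}.

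\begin{lemma}\label{field}
Let $D=7^d$, let $\Gamma$ be finite, and fix a metric on $Y=E\Gamma^{(D)}$. For every $\eta>0$ there is a random map $f\colon\Z^d\to Y$, with finitely many possible values, such that
\begin{enumerate}
\item the values at neighboring sites are always within $\eta$ of each other;
\item $f$ is finitely dependent;
\item the law of $f$ is invariant under translations, and under $f\mapsto gf$ for each $g\in\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a large integer $R$. For each $u\in\Z^d$ with $0<|u|\le R$, color the cosets of $\Z u$ by independent copies of the Holroyd--Liggett coloring. The tuple of these colors is a stationary, finitely dependent coloring in which distinct sites within distance $R$ have different colors.

Go through the finitely many colors in order, and select a site if no site within distance $R$ has been selected. This gives a stationary, finitely dependent set $\mathcal N$. Its points are more than $R$ apart, and every site is within $R$ of one of them. A ball of radius $3R$ contains at most $7^d$ points of $\mathcal N$.

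Give the points $v\in\mathcal N$ independent uniform labels $g_v\in\Gamma$, and put $u_v(x)=\max(0,2-|x-v|/R)$. Then $\sum_vu_v(x)\ge1$. List the points with $u_v(x)>0$ in lexicographic order as $v_0,\dots,v_k$. Let $f(x)$ be the point of the simplex $(g_{v_0},\dots,g_{v_k})$ with barycentric coordinates proportional to $u_{v_i}(x)$.

Properties (2) and (3) follow from the construction. The values at neighboring sites lie in a common closed simplex of $Y$, where their coordinates differ by $O(1/R)$. This gives (1) for large $R$.
\end{proof}

Letting a parameter vary slowly in space is a basic device in Kitaev's approach to invertible phases; see \cite{Kub}. We need the following form of it.

\begin{lemma}\label{adiabatic}
Let $Y$ be a compact metric space, and let $y\mapsto K^y$ be a continuous family of continuous paths of generators, with evolutions $\gamma^y$. There is $\eta>0$ with the following property. If $f\colon\Z^d\to Y$ moves by at most $\eta$ between neighboring sites, then
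\begin{equation}\label{ham}
 H_x(t)=\gamma_t^{f(x)}(n_x)
\end{equation}
is a gapped path with gap $1/2$, and each $H(t)$ has a unique ground state.
\end{lemma}
\begin{proof}
Let $\gamma$ be generated by the family $(K^{f(z)}_z)_z$, and put $v_x(t)=\gamma_t^{-1}(H_x(t))-n_x$. By \eqref{duhamel},
\[
 v_x(t)=\int_0^t\gamma_s^{-1}\Bigl(\sum_z\bigl[K_z^{f(x)}(s)-K_z^{f(z)}(s),\ \gamma_s^{f(x)}(n_x)\bigr]\Bigr)\,ds.
\]
By compactness and (F1), the families $v(t)$ lie in a bounded set independent of $f$. In each norm, the terms with $|z-x|>\rho$ contribute $O(1/\rho)$. For fixed $\rho$, the remaining terms tend to zero with $\eta$, by uniform continuity of $y\mapsto K^y$.

So $v(t)\to0$ as $\eta\to0$, uniformly in $f$ and $t$. Apply Lemma~\ref{stable} to the path $N+v(t)$, and conjugate by $\gamma_t$.
\end{proof}

\subsection{The trivialization theorem}

\begin{theorem}\label{main}
Let $G$ be any compact symmetry group as in \S\ref{setup}, let $|I|\ge2$, and let $\varphi$ have finite order. Then $\St_I(\varphi)$ is disorder-trivial. The random path can be chosen so that each term takes finitely many values up to translation, and so that every sample has a unique ground state with gap $1/2$ at all times.
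\end{theorem}
\begin{proof}
Write $\Psi=\St_I(\varphi)$. Propositions~\ref{component} and~\ref{equivariant}, with $D=7^d$, give a finite group $\Gamma\to A$ and an equivariant family $y\mapsto K^y$ of preparations of $\Psi$ over $Y=E\Gamma^{(D)}$. Since $Y$ is compact, this family uses finitely many ancillas per site. Choose $\eta$ by Lemma~\ref{adiabatic}, choose $f$ by Lemma~\ref{field}, and define $H$ by \eqref{ham}.

Every sample is a gapped path, and $H(0)=N$. Each term $H_x(1)$ is a projection with zero expectation in $\gamma^{f(x)}\Omega=\Psi$. So $\Psi$ is a ground state of $H(1)$, and by uniqueness it is the endpoint of the path.

The term $H_x$ is a function of $f(x)$, so $H$ is finitely dependent. For stationarity, let $a\in\Z^d$ and choose $g\in\Gamma$ lifting its class in $A$. Equivariance gives
\[
 \tau_a\bigl(H_{x-a}(t)\bigr)=\gamma_t^{\,gf(x-a)}(n_x),
\]
and the field $x\mapsto gf(x-a)$ has the same law as $f$.
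\end{proof}

\begin{corollary}\label{surface}
Let $\Psi$ be as in Theorem~\ref{main}, and fix a direction $i$. For large $R$ there is a finitely dependent random Hamiltonian, stationary in the other directions, with a unique ground state and gap $1/2$ in every sample. Its terms are those of $N$ for $x_i\le0$, and those of a gapped parent Hamiltonian of $\Psi$ for $x_i\ge R$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{adiabatic} to the family $K^{(y,s)}(t)=sK^y(st)$ over $Y\times[0,1]$, at time $1$. Use the parameter $(f(x),s(x_i))$, where $s$ increases linearly from $0$ to $1$ on $[0,R]$.
\end{proof}

\section{The indices that survive}\label{keep}

We now show that the hypothesis on codimension cannot be removed. We compare a sample of the disorder with a second sample whose right half has been shifted by one site. This idea appears in the physical arguments of \cite{KNS,MW}.

\subsection{Inserting a slice}

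Call a generator \emph{concentrated} if $\sup_x(1+|x_1|)^k\|K_x\|_{k,x}<\infty$ for every $k$. Write $\psi\sim\psi'$ if, after adding ancillas, the two states are related by an evolution whose generators are concentrated uniformly in time. By (F1), this relation is preserved when any evolution is applied to both sides.

Add an ancilla copy of the system, and let $S$ be the following permutation of tensor factors. It moves the system sites with $x_1\ge1$ one step to the right, moves the ancilla sites with $x_1\ge2$ one step to the left, and moves the ancilla sites with $x_1=1$ into the vacated system sites. Thus $S\Omega=\Omega$, and $S\Psi$ is $\Psi$ with a slice of vacuum inserted.

\begin{lemma}\label{slice}
If $\Psi$ is disorder-trivial, then $S\Psi\sim\Psi$.
\end{lemma}
\begin{proof}
Let $H$ be a random path as in Definition~\ref{def}, with dependence range $\ell$. Let $H_-$ consist of its terms with $x_1\le0$, and $H_+$ of those with $x_1>\ell$. By independence and stationarity, the pair $(H_-,\tau_{e_1}H_+)$ has the same law as the restriction of $H$ to $\{x_1\le0\}\cup\{x_1>\ell+1\}$. Sampling the remaining terms from their conditional law gives a random path $H^*$ with the law of $H$.

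Fix an outcome in which both $H$ and $H^*$ are gapped paths from $\Omega$ to $\Psi$. Let $\gamma,\gamma^*$ be their spectral flows, with generators $K,K^*$. By (F2), $K^*$ approaches $K$ as $x_1\to-\infty$ and approaches $\tau_{e_1}K$ as $x_1\to+\infty$, faster than any power. The same is true of the generator of $S\gamma S^{-1}$, if we attach $S(K_x)$ to the site $x+e_1$ when $x_1\ge1$.

By \eqref{duhamel}, the evolution $(\gamma^*)^{-1}S\gamma S^{-1}$ is concentrated. It carries $\Omega$ to $(\gamma^*)^{-1}S\Psi$. Applying $\gamma^*$ to both states gives $\Psi\sim S\Psi$.
\end{proof}

\subsection{Strong and codimension-one indices}

To separate stacks in different directions, we regard strong phases as phases modulo stacks, in the following sense.

\begin{definition}
Place a state $\varphi$ on $\Z^m$ on the hyperplane $\{0\}\times\Z^m\subseteq\Z^{m+1}$, with vacuum elsewhere. We call $\varphi$ \emph{layered} if $\varphi\sim\xi_2\otimes\dots\otimes\xi_{m+1}$, where each $\xi_j$ is a product of pure states on the hyperplanes $x_j=\text{const}$. For $m=0$ the right side is $\Omega$. We call $\varphi$ \emph{strong} if it is not layered.
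\end{definition}

For $m=0$, strong means having nonzero charge. For $m=1$, a concentrated evolution factors across the line $x_2=1/2$ up to an inner automorphism. Hence a chain with nontrivial half-chain index in the sense of Bourne--Ogata \cite{BO} is strong. For a single stack we do not need this definition at all, as part (3) below shows.

\begin{theorem}\label{survive}
Let the weak state $\Psi$ of \eqref{weakstate} be disorder-trivial.
\begin{enumerate}
\item The state $\varphi_\emptyset$ is layered.
\item If $\varphi_\emptyset=\Omega$, then $\varphi_{\{i\}}$ is layered for every $i$.
\item If $\Psi=\St_{\{1\}}(\varphi)$, then $\varphi$ is trivial on $\Z^{d-1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The spectral flow of one sample shows that $\Psi$ is trivial. So $\varphi_\emptyset$ is related by an evolution to the product of the stacks of the inverses of the other $\varphi_I$.

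(2) Take $i=1$, and write $\Psi=\bigotimes_{j=1}^d\St_{\{j\}}(\chi_j)$, putting all factors with $1\in I$ into $\chi_1$. The state $S\,\St_{\{1\}}(\chi_1)$ is the same stack with one layer missing. An extra copy of $\chi_1$ can be swapped into its place by a concentrated evolution. With Lemma~\ref{slice}, this gives
\[
 \chi_1\otimes\Psi\ \sim\ \chi_1\otimes S\Psi\ \sim\ \St_{\{1\}}(\chi_1)\otimes\bigotimes_{j\ge2}S\,\St_{\{j\}}(\chi_j).
\]
Choose inverses $\chi_j'$, and let $V_j$ be an evolution that carries $\St_{\{j\}}(\chi_j\otimes\chi_j')$ to the vacuum layer by layer. Tensor both sides with all the $\St_{\{j\}}(\chi'_j)$ and apply all the $V_j$. We obtain
\begin{equation}\label{cut}
 \chi_1\ \sim\ \bigotimes_{j\ge2}V_j\bigl(S\,\St_{\{j\}}(\chi_j)\otimes\St_{\{j\}}(\chi_j')\bigr).
\end{equation}
Both $S$ and $V_j$ act separately on each hyperplane $x_j=\text{const}$, so $\chi_1$ is layered. It is the product of $\varphi_{\{1\}}$ with stacks of invertible states, so $\varphi_{\{1\}}$ is layered too.

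(3) Now \eqref{cut} gives a concentrated evolution $\Theta$ with $\Theta\Omega=\varphi$. We must confine it to a slab. Let $\mathcal E_L$ denote vacuum expectation over the sites with $|x_1|>L$. Define $\Theta_L$ by keeping the terms of the generator with $|x_1|\le L/2$ and applying $\mathcal E_L$ to them. By \eqref{duhamel}, the generator of $\delta=\Theta_L^{-1}\Theta$ tends to zero as $L\to\infty$.

The state $\delta\Omega=\Theta_L^{-1}\varphi$ is the vacuum outside the slab $|x_1|\le L$. Put $h_x=\mathcal E_L(\delta(n_x))$ inside the slab and $h_x=n_x$ outside. These terms are positive and have zero expectation in $\delta\Omega$, so $\delta\Omega$ is a ground state of $h$. Also $h-N\to0$ as $L\to\infty$.

For large $L$, Lemma~\ref{stable} applied to $N+t(h-N)$ gives an evolution supported in the slab that carries $\Omega$ to $\delta\Omega$. Compose it with $\Theta_L$. The slab is a system on $\Z^{d-1}$ with finitely many ancillas per site, so $\varphi$ is trivial.
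\end{proof}

\subsection{Fillings and independent disorder}

\begin{lemma}\label{filling}
If the product state with charge $\lambda$ on every site is trivial, then $\lambda$ has finite order.
\end{lemma}
\begin{proof}
The group $H^1(\pi_0G;\U(1))$ is finite, so a charge of infinite order is nontrivial on the identity component of $G$. There is then an on-site conserved charge $Q_x$ with expectation $0$ in $\Omega$ and $q\ne0$ in the given state. Let $Q_B$ be its sum over a box $B$ of side $L$. Every term of a generator commutes with the total charge, so $\|\ad_K(Q_B)\|=O(L^{d-1})$. An evolution therefore cannot change the expectation of $Q_B$ by $qL^d$.
\end{proof}

Say that a stationary random path has \emph{independent disorder} if $H_x=\tau_xh\bigl((U_{x+z})_{|z|\le\ell}\bigr)$, where $h$ is a fixed function and the $U_x$ are i.i.d.\ with finitely many values. This includes clean paths, for which compare \cite{Kub}.

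\begin{proposition}\label{iid}
Let $\varphi$ be translation-invariant and invertible. If a random gapped path with independent disorder joins $\Omega$ to $\St_I(\varphi)$, then $\varphi$ is trivial.
\end{proposition}
\begin{proof}
Almost surely, $U$ takes a given value of positive probability on arbitrarily large boxes. Translate these boxes to the origin. By (F1) and (F2), the spectral flows converge on each local observable to a translation-invariant evolution $\gamma$, and $\gamma\Omega=\St_I(\varphi)$.

Suppose $1\in I$. Run the proofs of Lemma~\ref{slice} and Theorem~\ref{survive}(3) with $\gamma^*=\gamma$. Every step commutes with the translations parallel to $x_1=0$. So $\St_{I\setminus\{1\}}(\varphi)$ is prepared by a translation-invariant evolution, and we conclude by induction on $|I|$.
\end{proof}

\section{Results for the tenfold way}\label{tenfold}

In dimensions at most three, a layer of codimension at least two is a wire or a point. The group of charges is finite in classes D, BDI, DIII, AIII, CI and CII. In class AI the generating wire is a Haldane chain on which only time reversal acts. Classes A, AII and C have no nontrivial wires. So by Lemma~\ref{dimer}, each wire phase in the tenfold way has a representative of finite order.

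Call a weak state \emph{reduced} if each $\varphi_I$ with $|I|\le1$ is either strong or the vacuum, and if, when $d=3$, its wires have finite order.

\begin{corollary}\label{iff}
Let $d\in\{2,3\}$. A reduced weak state is disorder-trivial if and only if $\varphi_I=\Omega$ for all $|I|\le1$ and the charge of $\varphi_{\{1,\dots,d\}}$ has finite order. For $d=1$, only the vacuum is both reduced and disorder-trivial.
\end{corollary}
\begin{proof}
Sufficiency is Theorem~\ref{main}, applied to each factor. Conversely, Theorem~\ref{survive} forces $\varphi_I=\Omega$ for $|I|\le1$, in every dimension. A tensor power of $\Psi$ is then related by an evolution to the same power of its point stack. Now apply Lemma~\ref{filling}.
\end{proof}

Table~\ref{table} lists the groups predicted in \cite[\S3]{ADKPSS} for $d=3$, sorted by codimension. In $d=2$, the only summands lost are the $\Z_2$ fillings of classes D and BDI.

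\begin{table}[ht]
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{lcccc}
\toprule
Class & strong & planes & wires & points\\
\midrule
A    & $0$ & $\Z^6$ & $0$ & $\Z$\\
AIII & $\Z_8\oplus\Z_2$ & $0$ & $\boxed{\Z_4^3}$ & $0$\\
D    & $0$ & $\Z^3$ & $\boxed{\Z_2^3}$ & $\boxed{\Z_2}$\\
BDI  & $0$ & $0$ & $\boxed{\Z_8^3}$ & $\boxed{\Z_2}$\\
AI   & $\Z_2$ & $0$ & $\boxed{\Z_2^3}$ & $\Z$\\
CI   & $\Z_4\oplus\Z_2$ & $0$ & $\boxed{\Z_2^3}$ & $0$\\
C    & $0$ & $\Z^6$ & $0$ & $0$\\
CII  & $\Z_2^3$ & $0$ & $\boxed{\Z_2^3}$ & $0$\\
AII  & $\Z_2^3$ & $\Z_2^3$ & $0$ & $\Z$\\
DIII & $\Z_{16}$ & $\Z_2^3$ & $\boxed{\Z_2^3}$ & $0$\\
\bottomrule
\end{tabular}
\medskip
\caption{Interacting weak phases in $d=3$. The boxed summands are disorder-trivial. The integer fillings survive, and so does every entry in the first two columns of groups that is represented by a strong lattice state.}
\label{table}
\end{table}

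\begin{corollary}[Symmetry class BDI]\label{corBDI}
Every product of stacks of Kitaev chains and point charges on $\Z^3$ is disorder-trivial. In contrast, $\St_{\{1,2\}}(\kappa^{\otimes\nu})$ cannot be trivialized by a clean path, or by a path with independent disorder, unless $8\mid\nu$.
\end{corollary}
\begin{proof}
The first claim follows from Lemma~\ref{dimer} and Theorem~\ref{main}. The second follows from Proposition~\ref{iid}, since $\kappa^{\otimes\nu}$ has index $\nu\in\Z_8$ \cite{FK,BO}.
\end{proof}

\begin{litnote}
The states in Corollary~\ref{corBDI} represent the whole free group $\Z^3\oplus\Z_2$ and the whole interacting group $\Z_8^3\oplus\Z_2$ of \cite{ADKPSS}. Without interactions, their three winding numbers are constant along gapped stationary deformations \cite{PSB}. Both disorder and interactions are therefore needed to remove them. The same comparison applies to the wires of classes AIII and CII.
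\end{litnote}

\begin{litnote}
Ma--Wang \cite[\S II]{MW} define average symmetry-protected phases using gapped deformations of ensembles whose disorder correlations decay exponentially. Their classification includes arrays of Haldane chains with exact $\mathrm{SO}(3)$ symmetry and average translation symmetry. The surface of such an array carries the spin-$1/2$ anomaly behind the disordered Lieb--Schultz--Mattis conjecture of \cite{KNS}. For two-dimensional arrays of chains, Theorem~\ref{main} trivializes the bulk and Corollary~\ref{surface} gaps the surface, with almost-local Hamiltonians. These predictions thus need a hypothesis on the disorder beyond decay of correlations, and Proposition~\ref{iid} gives one that suffices for the bulk. Theorem~\ref{survive} confirms the bulk predictions in codimension one, which is the case of the weak topological insulators of \cite{RKS}.
\end{litnote}

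\appendix
\section{Stability of the vacuum}\label{app}

We prove the version of gap stability used above. The method is that of Bravyi--Hastings--Michalakis \cite{BHM} and Michalakis--Zwolak \cite{MZ}. We include it to cover fermions, our decay class, and uniqueness in infinite volume.

\begin{lemma}\label{stable}
Let $\mathcal B$ be a bounded convex set of Hamiltonians containing $0$. There is a convex neighborhood $\mathcal U$ of $0$ such that $N+v$ has a unique ground state, with gap $1/2$, for every $v\in\mathcal B\cap\mathcal U$. Along a $C^1$ path in $\mathcal B\cap\mathcal U$, these ground states are transported by the spectral flow.
\end{lemma}
\begin{proof}
\emph{Perturbations that annihilate the vacuum.} Suppose first that $w$ is a Hamiltonian each of whose terms annihilates the vacuum vector. Taking vacuum expectations outside successive balls gives $w_x=\sum_{r\ge0}w_{x,r}$. Here $w_{x,r}$ is self-adjoint, is supported in $B_r(x)$, annihilates the vacuum, and has norm at most $C_k\|w\|_k(1+r)^{-k}$. In particular,
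\begin{equation}\label{relative}
 \pm w_{x,r}\le\|w_{x,r}\|\sum_{y\in B_r(x)}n_y.
\end{equation}
If $\|w\|_{2d+2}$ is small enough, then
\[
 \sup_z\sum_{(x,r):\,z\in B_r(x)}|B_r(x)|\,\|w_{x,r}\|\le\tfrac14.
\]
By \eqref{relative}, $\Omega$ is then a ground state of $N+w$ with gap $3/4$, in finite or infinite volume.

Let $\omega$ be any ground state of $N+w$, and put $\mu=\sup_y\omega(n_y)$. Let $\omega'$ be obtained from $\omega$ by resetting the site $z$ to the vacuum. Summing the ground state inequality over the Kraus operators of this reset gives
\[
 \omega(n_z)\le\sum_{(x,r):\,z\in B_r(x)}\bigl(\omega'(w_{x,r})-\omega(w_{x,r})\bigr)\le\tfrac12\mu,
\]
where the second inequality uses \eqref{relative}. Hence $\mu=0$ and $\omega=\Omega$.

\emph{General perturbations.} Truncate $v$ to a finite box, and let $H_s=\sum_x(n_x+sv_x)$ there. Let $[0,s_0]\subseteq[0,1]$ be the largest interval on which $H_s$ has a simple lowest eigenvalue with gap at least $1/2$. On this interval let $U_s$ be the unitary spectral flow, and put
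\[
 \mathcal F_s(a)=\int\theta(u)\,e^{iuH_s}ae^{-iuH_s}\,du.
\]
Here $\theta$ is a real even Schwartz function with integral $1$ and Fourier support in $(-1/2,1/2)$. Then $\mathcal F_s(H_s)=H_s$, and the ground vector of $H_s$ is an eigenvector of every $\mathcal F_s(a)$. So for suitable constants $c_x$, the operators
\[
 w_x=U_s^*\,\mathcal F_s(n_x+sv_x)\,U_s-n_x-c_x
\]
annihilate the vacuum, and $U_s^*H_sU_s=\sum_x(n_x+w_x+c_x)$.

By (F1) and (F2), each of $\mathcal F_s(v_x)$, $U_s^*n_xU_s-n_x$ and $\mathcal F_s(n_x)-n_x$ is bounded in $\|\cdot\|_{k,x}$ by $C\|v\|_{k'}$. For the last of these, use $[H_s,n_x]=s\,\ad_v(n_x)$. Therefore $\|w\|_k\le C\|v\|_{k'}$, with constants depending on $\mathcal B$ but not on the box or on $s$. For $v$ in a small neighborhood $\mathcal U$ of $0$, the first part shows that the gap at $s_0$ is at least $3/4$. By continuity, $s_0=1$.

As the box grows, the automorphisms $U_1(\cdot)U_1^*$ and the terms $w_x$ converge, by (F1) and (F2). In the limit, an evolution conjugates $\ad_{N+v}$ to $\ad_{N+w}$ with $w$ as in the first part. This gives existence, uniqueness and the gap, and shows that the ground state is the limit of the finite-volume ones. The last assertion follows by passing to the limit in the finite-volume spectral flows.
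\end{proof}

\begin{thebibliography}{ADKPSS}

\bibitem[ADKPSS]{ADKPSS} O. Antol\'in Camarena, A. Debray, C. Krulewski, N. Pacheco-Tallaj, D. Sheinbaum and L. Stehouwer, \emph{Weak topological phases in the presence of interactions}, arXiv preprint (2024).

\bibitem[BHM]{BHM} S. Bravyi, M. B. Hastings and S. Michalakis, \emph{Topological quantum order: stability under local perturbations}, J. Math. Phys. 51 (2010), 093512.

\bibitem[BO]{BO} C. Bourne and Y. Ogata, \emph{The classification of symmetry protected topological phases of one-dimensional fermion systems}, Forum Math. Sigma 9 (2021), e25.

\bibitem[BTW]{BTW} L. Becker, S. Teufel and M. Wesle, \emph{Automorphic equivalence within gapped phases of infinitely extended fermion systems}, arXiv preprint (2025).

\bibitem[CT]{CT} N. Chandgotia and A. Thorat, \emph{Finitely dependent processes on subshifts}, arXiv:2605.02226.

\bibitem[EM]{EM} S. Eilenberg and S. MacLane, \emph{Cohomology theory in abstract groups. I}, Ann. of Math. 48 (1947), 51--78.

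\bibitem[FH]{FH} D. S. Freed and M. J. Hopkins, \emph{Reflection positivity and invertible topological phases}, Geom. Topol. 25 (2021), 1165--1330.

\bibitem[FHEA]{FHEA} I. C. Fulga, B. van Heck, J. M. Edge and A. R. Akhmerov, \emph{Statistical topological insulators}, Phys. Rev. B 89 (2014), 155424.

\bibitem[FK]{FK} L. Fidkowski and A. Kitaev, \emph{Topological phases of fermions in one dimension}, Phys. Rev. B 83 (2011), 075103.

\bibitem[HL]{HL} A. E. Holroyd and T. M. Liggett, \emph{Finitely dependent coloring}, Forum Math. Pi 4 (2016), e9.

\bibitem[KNS]{KNS} I. Kimchi, A. Nahum and T. Senthil, \emph{Valence bonds in random quantum magnets: theory and application to YbMgGaO$_4$}, Phys. Rev. X 8 (2018), 031028.

\bibitem[KS]{KS} A. Kapustin and N. Sopenko, \emph{Local Noether theorem for quantum lattice systems and topological invariants of gapped states}, J. Math. Phys. 63 (2022), 091903.

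\bibitem[Kub]{Kub} Y. Kubota, \emph{Stable homotopy theory of invertible gapped quantum spin systems I: Kitaev's $\Omega$-spectrum}, arXiv:2503.12618.

\bibitem[MO]{MO} A. Moon and Y. Ogata, \emph{Automorphic equivalence within gapped phases in the bulk}, J. Funct. Anal. 278 (2020), 108422.

\bibitem[MW]{MW} R. Ma and C. Wang, \emph{Average symmetry-protected topological phases}, Phys. Rev. X 13 (2023), 031016.

\bibitem[MZ]{MZ} S. Michalakis and J. P. Zwolak, \emph{Stability of frustration-free Hamiltonians}, Comm. Math. Phys. 322 (2013), 277--302.

\bibitem[PSB]{PSB} E. Prodan and H. Schulz-Baldes, \emph{Bulk and boundary invariants for complex topological insulators}, Springer, 2016.

\bibitem[RKS]{RKS} Z. Ringel, Y. E. Kraus and A. Stern, \emph{Strong side of weak topological insulators}, Phys. Rev. B 86 (2012), 045102.

\bibitem[Tac]{Tac} Y. Tachikawa, \emph{On gauging finite subgroups}, SciPost Phys. 8 (2020), 015.

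\bibitem[TW]{TW} S. Teufel and T. Wessel, \emph{Lieb--Robinson bounds, automorphic equivalence and LPPL for long-range interacting fermions}, arXiv:2507.03319.

\bibitem[WWW]{WWW} J. Wang, X.-G. Wen and E. Witten, \emph{Symmetric gapped interfaces of SPT and SET states: systematic constructions}, Phys. Rev. X 8 (2018), 031048.

\bibitem[ZC]{ZC} L. Zou and M. Cheng, \emph{Lieb--Schultz--Mattis anomalies and anomaly matching}, arXiv:2604.00347.

\end{thebibliography}

\end{document}
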